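\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed,geometry}
\title{\sf\bfseries Compton scattering in the Endpoint Model:\\ closed-form amplitudes and the backward rise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive gauge invariant amplitudes for real Compton scattering on the proton in a covariant form of the Endpoint Model, without expanding in the proton mass. For a massless struck quark we sum the transverse momentum corrections to all orders. The result contains only five functions of $t$, two of which are measured Sachs form factors. For spectators of finite energy we obtain a closed formula in which the $1/x$ of the handbag approach is replaced by $x/(x^2-\xi^2)$, with $\xi=-t/(s-u)$. With two constants and no free normalization, it lies between $0.62$ and $1.32$ times the measured cross section at all 21 JLab points with $-t>2.5$ GeV$^2$. These include the backward rise, which current handbag and effective theory calculations leave unexplained. The data at smaller $-t$ and the polarization transfer $K_{LL}$ are not well reproduced.
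\end{abstract}

Exclusive reactions at a few GeV are hard to calculate. The momentum transfer resolves quarks, but it is not large compared with the proton mass or with the energy of the quarks that take no part in the collision. Terms that vanish asymptotically can therefore decide what an experiment sees.

Real Compton scattering, $\gamma p\to\gamma p$, is a clean example. The counting rules \cite{BF,MMT} give $d\sigma/dt\propto s^{-6}$ at fixed angle, as the Cornell data suggested \cite{Shupe}. The JLab data \cite{Dan} fall faster. Their angular distribution also passes through a minimum near $100^\circ$ and then rises. Polarization transfer has been measured at two points \cite{Ham,Fan}.

Hard gluon exchange gives too small a cross section \cite{BD}. In the handbag approach \cite{Rad,DFJK} both photons couple to one quark, and the proton enters through $1/x$ moments $R_V,R_A,R_T$ of generalized parton distributions (GPDs). This approach has been taken to one loop \cite{HKM} and tied to form factor data \cite{DK,Kroll}. Kivel and Vanderhaeghen derived its leading power from soft collinear effective theory \cite{KV1} and added helicity flip terms and kinematic corrections \cite{KV2}. There are also constituent quark \cite{Miller} and Regge \cite{CL} models.

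The factorized calculations have two limitations. First, the relation between quark and proton kinematics is a prescription. Three are in use, and their spread is quoted as an error \cite{DFHK,Kroll}. Recent work also treats the proton mass as a small parameter \cite{HM}. Second, the calculations are restricted to $-t,-u\gtrsim2.5$ GeV$^2$. At $-u=1.3$ GeV$^2$ the measured amplitude is about twice the extrapolated one \cite{KV2}.

In the Endpoint Model (EP) \cite{DJR} the struck quark carries most of the proton's momentum. Dagaonkar \cite{Dag} applied it to Compton scattering. That work found the laws $s^{-6}$ at fixed angle and $t^{-4}$ at fixed $s$ by power counting, and integrated a five-parameter model numerically. It did not obtain the backward rise or the polarization transfer.

In Section \ref{sec:1} we solve a covariant version of this model analytically. Our first result, Eq.~(\ref{eq:shell}), holds to all orders in the proton mass and the quark transverse momentum. Our second, Eq.~(\ref{eq:xs}), includes the energy of the spectators. It needs additional assumptions, which we state, and it produces a backward rise. Section \ref{sec:2} compares it with the data. Both are results of the model and are not factorization theorems of QCD.

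\section{Compton amplitudes in the Endpoint Model}
\label{sec:1}

\subsection{Kinematics}

Let $p,p'$ be the proton momenta, $m$ the proton mass, and $q_1,q_2$ the incoming and outgoing photon momenta. Put $Q^2=-t$ and $\tau=Q^2/4m^2$. In the Breit frame,
\begin{align}
\Delta&=p'-p=(0,0,0,Q), \qquad P=\tfrac12(p+p')=(E,0,0,0),\nonumber\\
K&=\tfrac12(q_1+q_2)=\tfrac Q2(c,S,0,0),
\end{align}
where $E=\sqrt{m^2+Q^2/4}$ and $c^2-S^2=1$. Since $s-u=4P\cdot K$,
\begin{equation}
c=\frac{x_0}{\xi},\qquad \xi\equiv\frac{-t}{s-u},\qquad x_0\equiv\frac{Q}{2E}=\sqrt{\frac{\tau}{1+\tau}} .
\end{equation}
Exact backward scattering is $c=1$. The vectors
\begin{equation}
\epsilon_\lambda=(e_1+i\lambda e_2)/\sqrt2,\qquad e_1=(S,c,0,0),\qquad e_2=(0,0,1,0)
\end{equation}
are orthogonal to both photon momenta. An incoming photon of helicity $\lambda$ has polarization $\epsilon=\epsilon_\lambda$. The complex conjugated polarization of an outgoing photon of helicity $\lambda'$ is $\epsilon'=\epsilon_{\lambda'}$.

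The struck quark has momentum $k-\Delta/2$ before the collision and $k+\Delta/2$ after it. Both have the same mass $\mu$, so $k\cdot\Delta=0$ and $k^2=\mu^2+Q^2/4$. We write
\begin{equation}
w=q_1\cdot q_2=Q^2/2,\qquad \nu=2k\cdot K .
\end{equation}
The propagator denominators are then $(k\pm K)^2-\mu^2=w\pm\nu$.

\subsection{Calculation of the amplitude}

With the charges removed, the two EP diagrams give
\begin{equation}
\hat T=\bar u'\left[\frac{\slashed\epsilon'(\slashed k+\slashed K+\mu)\slashed\epsilon}{w+\nu}
+\frac{\slashed\epsilon(\slashed k-\slashed K+\mu)\slashed\epsilon'}{w-\nu}\right]u .
\label{eq:KN}
\end{equation}
Put $a=k\cdot\epsilon$, $a'=k\cdot\epsilon'$ and $\Sigma=\frac12[\slashed\epsilon',\slashed\epsilon]$. In each numerator we use the Dirac equation once on $u$ and once on $\bar u'$, and average the two results. The numerators become
\begin{align}
a\slashed\epsilon'+a'\slashed\epsilon+\slashed\epsilon'\slashed K\slashed\epsilon
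&=a\slashed\epsilon'+a'\slashed\epsilon-\slashed K\Sigma-(\epsilon\cdot\epsilon')\slashed K,\nonumber\\
a\slashed\epsilon'+a'\slashed\epsilon-\slashed\epsilon\slashed K\slashed\epsilon'
&=a\slashed\epsilon'+a'\slashed\epsilon-\slashed K\Sigma+(\epsilon\cdot\epsilon')\slashed K .
\end{align}
Define the currents $V^\alpha=\bar u'\gamma^\alpha u$, which has $V^3=0$, and $A^3=\bar u'\gamma^3\gamma_5u$. Then
\begin{equation}
\hat T=\frac{2}{w^2-\nu^2}\Big[w\,(a\,V\!\cdot\epsilon'+a'\,V\!\cdot\epsilon)+\nu\,(\epsilon\cdot\epsilon')\,V\!\cdot K-w\,\bar u'\slashed K\Sigma u\Big].
\end{equation}
For $\lambda'=\lambda$, both $\epsilon\cdot\epsilon'$ and $\Sigma$ vanish. For $\lambda'=-\lambda$ we have $\epsilon\cdot\epsilon'=-1$ and $\slashed K\Sigma=i\lambda\slashed K\slashed e_1\slashed e_2=\frac12\lambda Q\gamma^3\gamma_5$. Because $K,\epsilon_+,\epsilon_-$ span the space orthogonal to $\Delta$, every $v$ in that space obeys
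\begin{equation}
k\cdot v=\frac{\nu}{w}\,v\cdot K-(k\cdot\epsilon_+)(v\cdot\epsilon_-)-(k\cdot\epsilon_-)(v\cdot\epsilon_+).
\label{eq:comp}
\end{equation}
Taking $v=V$ gives
\begin{equation}
\hat T_{\lambda\lambda}=\frac{4w\,(k\cdot\epsilon_\lambda)(V\!\cdot\epsilon_\lambda)}{w^2-\nu^2},\qquad
\hat T_{-\lambda\lambda}=-\frac{2w\,(k\cdot V+\frac12\lambda QA^3)}{w^2-\nu^2}.
\label{eq:master}
\end{equation}
This is the Klein--Nishina amplitude, written so that the quark mass does not appear.

In the EP, the proton amplitude $T$ is $\hat T$ integrated over $k$ against the overlap of the two proton wavefunctions, with flavors weighted by $e_q^2$. We differ from Ref.~\cite{Dag} in two respects. The struck quark is projected on the spinors $u,u'$, which makes the amplitude gauge invariant. The overlap is also required to respect rotations about $\vec\Delta$, parity and time reversal.

By Eq.~(\ref{eq:master}), the wavefunctions enter only through the densities of $V$ and $A^3$. From now on these symbols denote the densities, which are matrices in the proton spin. The same overlap gives the elastic form factors. Neglecting sea quarks and using isospin symmetry, we therefore have
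\begin{equation}
\int_k\,(V^0,V^1,V^2)=(2mG_E,\ iQ\sigma_2G_M,\ -iQ\sigma_1G_M),
\label{eq:norm}
\end{equation}
where, for each Sachs form factor,
\begin{equation}
G=\tfrac49G^u+\tfrac19G^d=G^p+\tfrac23G^n .
\label{eq:G}
\end{equation}

\subsection{Massless struck quark to all orders}
\label{sec:shell}

The struck quark of Ref.~\cite{Dag} is on shell and nearly massless. For $\mu=0$ the Dirac equation gives $k\cdot V=A^3=0$, so the photon helicity is conserved. Equation (\ref{eq:comp}) with $v=k$ gives $\nu^2-w^2=4w(k\cdot\epsilon_+)(k\cdot\epsilon_-)$, and hence
\begin{equation}
\hat T_{\lambda\lambda}=-\frac{V\cdot\epsilon_\lambda}{k\cdot\epsilon_{-\lambda}} .
\end{equation}
Let $k_T$ and $\phi$ be the magnitude and azimuth of $(k^1,k^2)$. We introduce
\begin{equation}
k_T=\frac{Qr}{1-r^2},\qquad z=\sqrt{\frac{c-1}{c+1}},\qquad y=e^{i\lambda\phi},
\end{equation}
together with $V_\pm=V^1\pm i\lambda V^2$ and $\sigma_\pm=\sigma_1\pm i\lambda\sigma_2$. Then $k^0=\frac Q2(1+r^2)/(1-r^2)$, and
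\begin{equation}
\sqrt2\,k\cdot\epsilon_{-\lambda}=\frac{Q\,(z-r/y)(1-rzy)}{(1-z^2)(1-r^2)},\qquad
\sqrt2\,V\cdot\epsilon_\lambda=-\frac{V_+-2zV^0+z^2V_-}{1-z^2}.
\end{equation}
The condition $k\cdot V=0$ reads $(1+r^2)V^0=r(V_+/y+V_-y)$. Its general solution is
\begin{equation}
V_+=X+r^2y^2Y,\qquad V_-=Y+r^2X/y^2,\qquad V^0=r(X/y+Yy),
\label{eq:XY}
\end{equation}
so that
\begin{equation}
\hat T_{\lambda\lambda}=\frac{1-r^2}{Q}\;\frac{X(1-rz/y)^2+Y(z-ry)^2}{(z-r/y)(1-rzy)} .
\label{eq:TXY}
\end{equation}

A rotation about $\vec\Delta$ multiplies $X$, $\sigma_+$ and $y$ by the same phase. Thus $X$ is a combination of $\sigma_+$, $y$, $y^2\sigma_-$ and $y\sigma_3$. The last corresponds to a current $(\vec\sigma\cdot\vec\Delta)\,\vec\Delta\times\vec k$. Time reversal excludes it, since $\vec V$ must be odd under $(\vec k,\vec\sigma)\to(-\vec k,-\vec\sigma)$. Reflection in the scattering plane sends $X\to Y$, $y\to1/y$ and $\sigma_\pm\to-\sigma_\mp$. Also, $\lambda\to-\lambda$ exchanges $X$ and $Y$ by definition. The most general overlap is therefore given by three functions $f_i(r,t)$:
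\begin{equation}
X=\lambda(f_0\sigma_++f_2y^2\sigma_-)+f_1y,\qquad
Y=-\lambda(f_0\sigma_-+f_2\sigma_+/y^2)+f_1/y .
\end{equation}
We absorb the Jacobian in the $f_i$, so that $\int_k=\int dr\,d\phi/2\pi$. Equations (\ref{eq:norm}) and (\ref{eq:XY}) give
\begin{equation}
QG_M=\int dr\,(f_0-r^2f_2),\qquad mG_E=\int dr\,rf_1 .
\label{eq:mom}
\end{equation}

The EP cuts off the transverse momentum. We suppose the overlap vanishes unless $r<z$, which means that $k_T$ is below the photon's transverse momentum $QS/2$. Then the series
\begin{equation}
\frac{1-r^2}{(z-r/y)(1-rzy)}=\frac1z\Big[1+\sum_{n\ge1}\Big(\frac{r}{zy}\Big)^n+\sum_{n\ge1}(rzy)^n\Big]
\end{equation}
converges. Apart from the factor $1/z$, averaging over $\phi$ replaces $y^n$ by $(r/z)^n$ and $y^{-n}$ by $(rz)^n$ in the numerator of Eq.~(\ref{eq:TXY}). The six terms we need are
\begin{align}
(1-rz/y)^2&\to(1-r^2z^2)^2, & (z-ry)^2&\to(z-r^2/z)^2,\nonumber\\
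y(1-rz/y)^2&\to r/z-2rz+r^3z^3, & (z-ry)^2/y&\to rz^3-2rz+r^3/z,\nonumber\\
y^2(1-rz/y)^2&\to r^2(z-1/z)^2, & (z-ry)^2/y^2&\to r^2(1-z^2)^2 .
\end{align}
Collecting them and using Eq.~(\ref{eq:mom}), we find
\begin{equation}
\boxed{\begin{aligned}
T_{\lambda\lambda}&=\lambda\big[\sigma_+F(z)-\sigma_-F(1/z)\big]
+\frac{G_E}{2\sqrt\tau}\,(z^2+z^{-2}-4)+b_3\,(z^2+z^{-2}),\\
F(z)&=G_M/z+b_1z+b_2z^3 ,
\end{aligned}}
\label{eq:shell}
\end{equation}
where
\begin{equation}
b_1=\frac2Q\int dr\,r^2(f_2-f_0),\quad
b_2=\frac1Q\int dr\,r^2(r^2f_0-f_2),\quad
b_3=\frac1Q\int dr\,r^3f_1
\end{equation}
depend on $t$ alone.

One might have expected each order in $k_T/Q$ to bring a new function of the angle. Equation (\ref{eq:shell}) shows that the list terminates, whatever the wavefunction. All dependence on $s$ is carried by $z$, so no prescription for the proton mass is needed. Two of the five coefficients are exactly the form factors of Eq.~(\ref{eq:G}). The other three carry at least two powers of $r\simeq k_T/Q$.

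There are two checks. For $m\to0$ we have $z^2\to-u/s$, and the $G_M$ term gives the handbag factors $\sqrt{-s/u}$ and $\sqrt{-u/s}$ \cite{DFJK}. The $G_E$ term becomes proportional to $(t^2+2su)/su$. At fixed $t$ this is the angular dependence in Eq.~(62) of Ref.~\cite{KV2}, obtained there from quark--gluon operators.

The use of on-shell partons with transverse momentum to generate target mass corrections is known from deep inelastic scattering \cite{EFP}. An expansion to first order in the quark's angle appears for $\gamma\gamma\to\pi\pi$ in Ref.~\cite{DKV}. To our knowledge the all-order result (\ref{eq:shell}) is new.

\subsection{Spectators with finite energy}
\label{sec:spec}

If four-momentum is conserved, the spectators carry $P-k$. For $\mu=0$ their energy is at most $E-Q/2<m^2/Q$. Throughout the JLab range this is less than the mass $0.58$ GeV of the two spectators in Ref.~\cite{Dag}. To supply their energy, the struck quark must be spacelike. We extend the model by two assumptions.

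\begin{itemize}
\item[(A)] Equation (\ref{eq:master}), with $w\to w+i0$ and $k\cdot\Delta=0$, also holds for $k^2<Q^2/4$.
\item[(B)] The total three-momentum of the spectators in the Breit frame can be neglected in Eq.~(\ref{eq:master}). For spectator energy $\omega$ this means $k=xP$, with $x=1-\omega/E$.
\end{itemize}

Assumption (A) lets the binding that shifts the external quark lines act equally on the line between the photons. It resembles the floating quark mass used in heavy meson decays \cite{ACCMM}. The amplitude remains gauge invariant, since a polarization in any other gauge enters only through $\epsilon-q_1(\epsilon\cdot q_2)/w$, and likewise for $\epsilon'$.

The extension (A) is unique in the following sense. Suppose an amplitude is linear in $V$ and $A^3$, has coefficients rational in $k$ with no explicit quark mass, and equals Eq.~(\ref{eq:KN}) for every $\mu>0$. For a free quark in the rest frame of $k$,
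\begin{equation}
(V^0,V^1,V^2,A^3)=(2\mu,\ iQ\sigma_2,\ -iQ\sigma_1,\ 2\mu\sigma_3).
\end{equation}
These matrices are linearly independent. The coefficients must therefore equal those of Eq.~(\ref{eq:master}) on the open set $k^2>Q^2/4$, $k^0>0$. Being rational, they agree everywhere.

Under (B), rotational symmetry and parity give the densities
\begin{equation}
(V^0,V^1,V^2,A^3)=(2mg_E,\ iQ\sigma_2g_M,\ -iQ\sigma_1g_M,\ 2m\sigma_3g_P),
\end{equation}
with $\int dx\,g_{E,M}(x,t)=G_{E,M}(t)$. We also have $\nu=wx/\xi$ and $k\cdot\epsilon_\lambda=xES/\sqrt2$, and so
\begin{equation}
\frac{2wxE}{w^2-\nu^2}=-\frac{2\xi^2}{Qx_0}\,\frac{x}{x^2-\xi^2}.
\end{equation}
Equation (\ref{eq:master}) now yields all the helicity amplitudes,
\begin{equation}
T_{\lambda\lambda}=\frac{2\xi^2S}{x_0}\Big[(\lambda\sigma_1+ic\,\sigma_2)R_M-\frac{SR_E}{\sqrt\tau}\Big],\qquad
T_{-\lambda\lambda}=\frac{2\xi^2}{x_0\sqrt\tau}\,(R_E+\lambda\sigma_3R_P),
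\label{eq:amps}
\end{equation}
where
\begin{equation}
R_{E,M}=\int dx\,\frac{x\,g_{E,M}(x,t)}{x^2-\xi^2-i0},\qquad
R_P=\int dx\,\frac{x_0\,g_P(x,t)}{x^2-\xi^2-i0}.
\label{eq:R}
\end{equation}
We insert these in $d\sigma/dt=\pi\alpha^2(s-m^2)^{-2}\,\frac14\sum_{\lambda\lambda'}{\rm Tr}\,TT^\dagger$ and use $\xi c=x_0$. This gives
\begin{equation}
\boxed{\frac{d\sigma}{dt}=\frac{4\pi\alpha^2}{(s-m^2)^2x_0^2}\left\{(x_0^4-\xi^4)|R_M|^2
+\frac{(x_0^2-\xi^2)^2+\xi^4}{\tau}|R_E|^2+\frac{\xi^4}{\tau}|R_P|^2\right\}.}
\label{eq:xs}
\end{equation}

For a point particle, $g_E=g_M=g_P=\delta(1-x)$, and Eq.~(\ref{eq:xs}) is the full massive Klein--Nishina cross section. For $\xi\ll x$ the integrals (\ref{eq:R}) become $1/x$ moments. Writing $R_M=R_V+R_T$ and $R_E=R_V-\tau R_T$, we then obtain $4\pi\alpha^2(R_V^2+\tau R_T^2)/(s-m^2)^2$. This is the handbag result for $s\gg-t$ \cite{HKM,Kroll}.

The new feature is the pole at $x=\xi$. As the angle grows, $\xi$ approaches the $x$ of the struck quark and the cross section rises. The closest earlier treatment is that of Radyushkin \cite{Rad}, who kept $t$ and $m^2$ in massless propagators with off-shell external quarks. His denominators differ from ours by the quark virtuality.

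To get numbers we make a third assumption.

\begin{itemize}
\item[(C)] We put $g_P=0$, as for a conserved axial current. In both $g_E$ and $g_M$ the spectator energy has a Breit--Wigner distribution, with center $\omega_0$ and full width $\Gamma$ independent of $t$.
\end{itemize}

We integrate this distribution over the whole real line, although about 7\% of its weight lies outside $0<x<1$. Splitting the kernel into $\frac12[(x-\xi-i0)^{-1}+(x+\xi+i0)^{-1}]$ and taking residues gives
\begin{equation}
R_{E,M}=C\,G_{E,M},\qquad C=\frac{\bar x}{\bar x^2-(\xi+i\gamma)^2},\qquad
\bar x=1-\frac{\omega_0}{E},\quad \gamma=\frac{\Gamma}{2E}.
\label{eq:C}
\end{equation}

\subsection{Scaling and polarization transfer}

At fixed angle and large $Q$ we have $x_0=1+O(Q^{-2})$ and $\bar x=1-2\omega_0/Q+O(Q^{-3})$. If $G_E/G_M$ stays bounded, Eqs.~(\ref{eq:xs}) and (\ref{eq:C}) give
\begin{equation}
\frac{d\sigma}{dt}=\frac{2\pi\alpha^2}{s^2}\,h\,G_M^2(t)\left[1+\frac{2\omega_0}{Q}\,h+O(Q^{-2})\right],\qquad h=\frac{s^2+u^2}{-su}.
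\label{eq:scal}
\end{equation}
With $G_M\propto t^{-2}$ we recover both scaling laws of Ref.~\cite{Dag}, with their coefficients. The leading term has the known handbag form. The first correction falls only as $1/Q$. It is positive and is largest at backward angles. At JLab energies it is of order one, so the unexpanded formula is needed.

The factor $C$ cancels in polarization observables. Put $\varrho=G_E/(\sqrt\tau\,G_M)$ and $D=S^2(c^2+1)+\varrho^2(S^4+1)$. For $\lambda=+$, Eq.~(\ref{eq:amps}) gives
\begin{equation}
\sum_{\lambda'}TT^\dagger\ \propto\ D+2cS^2\sigma_3-2\varrho S^3\sigma_1 .
\end{equation}
In the rest frame of the recoil proton, the center of mass helicity axis is opposite to $\vec q_2$. Boosting along the 3-axis gives its direction as $(-S\sqrt{1-x_0^2},\,0,\,1+cx_0)/(c+x_0)$. Projecting along and across this axis, we get
\begin{align}
K_{LL}&=\frac{2S^2\big[c(1+cx_0)+\varrho S^2\sqrt{1-x_0^2}\big]}{(c+x_0)D},\nonumber\\
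|K_{LS}|&=\frac{2S^3\big|c\sqrt{1-x_0^2}-\varrho(1+cx_0)\big|}{(c+x_0)D}.
\label{eq:K}
\end{align}
Neither expression contains an adjustable constant.

\section{Comparing the closed-form results with experimental data}
\label{sec:2}

We take the elastic form factors from Kelly's parametrization \cite{Kelly},
\begin{align}
G_E^p&=\frac{1-0.24\tau}{1+10.98\tau+12.82\tau^2+21.97\tau^3}, &
G_M^p&=\frac{2.793\,(1+0.12\tau)}{1+10.97\tau+18.86\tau^2+6.55\tau^3},\nonumber\\
G_E^n&=\frac{1.70\tau}{1+3.30\tau}\Big(1+\frac{Q^2}{0.71\,{\rm GeV}^2}\Big)^{-2}, &
G_M^n&=\frac{-1.913\,(1+2.33\tau)}{1+14.72\tau+24.20\tau^2+84.1\tau^3}.
\end{align}
The neutron input is poorly constrained at the largest $Q^2$ used here. All numbers below were evaluated by hand from the closed formulas, with the form factors interpolated on a grid of spacing $0.5$ GeV$^2$.

We start with the massless quark. If the suppressed moments $b_i$ are dropped, Eq.~(\ref{eq:shell}) has no free parameter. At $s=8.90$ GeV$^2$ it gives $0.012$ and $0.0054$ nb/GeV$^2$ for $-t=3.68$ and $5.92$ GeV$^2$. The measured values are $0.035$ and $0.064$. Once neutron data fix the flavor content, this version of the model thus misses both the size and the backward rise, unless the $b_i$ are far larger than their power counting suggests.

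Next we use Eqs.~(\ref{eq:xs}) and (\ref{eq:C}) with
\begin{equation}
\omega_0=0.62\ {\rm GeV},\qquad \Gamma=0.15\ {\rm GeV}.
\label{eq:par}
\end{equation}
These values were chosen by inspecting the Compton data, without a $\chi^2$ minimization. The value of $\omega_0$ is close to twice the spectator mass $0.29$ GeV that Ref.~\cite{Dag} obtained from elastic data alone.

Table \ref{tab:1} lists all 25 points of Ref.~\cite{Dan}. As an example, at $s=8.90$ and $-t=5.92$ GeV$^2$ we have $x_0^2=0.627$, $\xi=0.585$, $\bar x=0.596$ and $\gamma=0.049$. Then $|C|^2=101$, and $d\sigma/dt=7.24\times10^{-4}|C|^2=0.073$ nb/GeV$^2$.

\begin{table}[t]
\centering\small
\begin{tabular}{cccccllc}
\hline
$s$ & $-t$ & $-u$ & $10^2G_M$ & $10^2G_E$ & model & data & model/data\\
\hline
4.82 & 1.65 & 1.41 & 14.7 & 9.80 & 1.8 & 6.37(18) & 0.28\\
 & 2.01 & 1.05 & 11.4 & 7.09 & 1.6 & 4.59(13) & 0.35\\
 & 2.60 & 0.46 & 7.92 & 4.42 & 2.7 & 2.18(5) & 1.24\\
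\hline
6.79 & 1.96 & 3.07 & 11.8 & 7.40 & 0.36 & 0.815(40) & 0.44\\
 & 2.54 & 2.49 & 8.20 & 4.62 & 0.21 & 0.251(27) & 0.83\\
 & 3.04 & 1.99 & 6.25 & 3.23 & 0.17 & 0.226(18) & 0.74\\
 & 3.70 & 1.33 & 4.56 & 2.12 & 0.22 & 0.282(9) & 0.78\\
 & 4.03 & 1.00 & 3.94 & 1.76 & 0.34 & 0.291(9) & 1.18\\
 & 4.35 & 0.68 & 3.46 & 1.47 & 0.24 & 0.304(11) & 0.79\\
\hline
8.90 & 2.03 & 5.11 & 11.2 & 6.96 & 0.15 & 0.397(21) & 0.39\\
 & 2.57 & 4.57 & 8.06 & 4.52 & 0.080 & 0.1109(78) & 0.72\\
 & 3.09 & 4.05 & 6.09 & 3.12 & 0.049 & 0.0619(55) & 0.79\\
 & 3.68 & 3.46 & 4.60 & 2.15 & 0.033 & 0.0348(29) & 0.95\\
 & 4.38 & 2.76 & 3.41 & 1.45 & 0.026 & 0.0257(28) & 1.02\\
 & 5.03 & 2.11 & 2.66 & 1.05 & 0.029 & 0.0320(35) & 0.91\\
 & 5.48 & 1.66 & 2.27 & 0.85 & 0.043 & 0.0477(31) & 0.90\\
 & 5.92 & 1.22 & 1.96 & 0.71 & 0.073 & 0.0641(42) & 1.14\\
\hline
10.92 & 2.61 & 6.55 & 7.87 & 4.39 & 0.044 & 0.0702(63) & 0.62\\
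 & 3.18 & 5.98 & 5.82 & 2.94 & 0.024 & 0.0317(47) & 0.76\\
 & 3.73 & 5.43 & 4.50 & 2.09 & 0.015 & 0.0156(26) & 0.98\\
 & 4.41 & 4.75 & 3.37 & 1.43 & 0.0098 & 0.0095(11) & 1.03\\
 & 5.03 & 4.13 & 2.66 & 1.05 & 0.0073 & 0.0071(7) & 1.03\\
 & 5.44 & 3.72 & 2.30 & 0.87 & 0.0065 & 0.0058(9) & 1.12\\
 & 5.93 & 3.23 & 1.96 & 0.70 & 0.0061 & 0.0046(6) & 1.32\\
 & 6.46 & 2.70 & 1.66 & 0.57 & 0.0066 & 0.0056(7) & 1.18\\
\hline
\end{tabular}
\caption{$d\sigma/dt$ in nb/GeV$^2$ from Eqs.~(\ref{eq:xs}), (\ref{eq:C}) and (\ref{eq:par}), and the data of Ref.~\cite{Dan} with statistical errors. Invariants are in GeV$^2$.}
\label{tab:1}
\end{table}

The 21 points with $-t>2.5$ GeV$^2$ span a factor of 470 in cross section. For all of them, model/data lies between $0.62$ and $1.32$. Eight have $-u<2.2$ GeV$^2$ and so lie outside the range of Refs.~\cite{DK,Kroll,KV2}. These eight are reproduced to within 26\%. At $s=6.79$ and $8.90$ GeV$^2$ the minimum falls at the same data point as in the measurement. The description is not a fit within experimental errors, and we claim no gain in precision inside the range of those references.

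The improvement at backward angles can be tested without reference to any form factor. At leading order the handbag amplitudes \cite{Kroll} give
\begin{equation}
(s-m^2)^2\frac{d\sigma}{dt}=N_+(t)\frac{(1+\zeta)^2}{\zeta}+N_-(t)\frac{(1-\zeta)^2}{\zeta},\qquad N_\pm\ge0,
\end{equation}
where $\zeta=-\hat u/\hat s$ is formed from the quark invariants. Consider the ratio of this quantity at $s=8.90$ and $10.92$ GeV$^2$, for $-t\simeq5.92$ GeV$^2$. The three prescriptions of Ref.~\cite{DFHK} give the pairs $\zeta=(0.137,0.296)$, $(0.262,0.409)$ and $(0.181,0.358)$. The ratio is largest for $N_+=0$, where it equals $3.24$, $2.44$ and $3.22$. No choice of $R_V,R_A,R_T$ can therefore raise it above $3.3$. The measured ratio is $8.9\pm1.3$, and Eq.~(\ref{eq:xs}) with the constants (\ref{eq:par}) gives $7.7$.

The model falls short in three places.

\begin{itemize}
\item The four points with $-t\lesssim2$ GeV$^2$ are underestimated by factors of $2.3$ to $3.6$.
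\item The effective power at $90^\circ$, between $s=6.79$ and $10.92$ GeV$^2$, is about $6.6$. The measured average over angles is $8.0\pm0.2$.
\item At $(s,-t)=(7.8,2.1)$ and $(6.9,4.0)$ GeV$^2$, Eq.~(\ref{eq:K}) gives $K_{LL}=0.44$ and $0.87$. The data, with errors added in quadrature, are $0.645\pm0.076$ \cite{Fan} and $0.678\pm0.092$ \cite{Ham}. The differences are $2.7$ and $2.1$ standard deviations.
\end{itemize}

At the same two points we find $|K_{LS}|=0.02$ and $0.04$. These are compatible with the measured $-0.089\pm0.071$ and $0.114\pm0.088$.

\section{Conclusions}

We have obtained the Compton amplitudes of a covariant Endpoint Model in closed form. For a massless struck quark, transverse momentum and the proton mass can be kept to all orders. They leave five functions of $t$, and elastic scattering fixes the two leading ones. This result, Eq.~(\ref{eq:shell}), needs no choice of wavefunction beyond its symmetries and the cutoff in $k_T$.

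Giving the spectators their energy leads to Eq.~(\ref{eq:xs}). A spectator energy of about two constituent masses then accounts for both the size of the cross section and its backward rise when $-t>2.5$ GeV$^2$. The same formula makes a prediction for higher energies: the backward enhancement should peak near $-t/(s-u)=1-\omega_0/E$, with the same $\omega_0$.

This second result depends on assumptions (A)--(C), which we have not derived from QCD. Quark--gluon operators can contribute at the order of the correction in Eq.~(\ref{eq:scal}), and baryon exchange may also matter at small $-u$. Our profile in $x$ has a width of about $0.1$, considerably less than that of the fitted GPDs of Ref.~\cite{DK}, and a broader profile would give a weaker rise. Finally, Section \ref{sec:shell} shows that transverse momentum affects the $G_E$ term at first order. Relaxing assumption (B) is therefore the natural next step for the polarization transfer.

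\end{document}
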